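\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathpazo}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Cuttil}{\widetilde{\Cut}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title[Geodesic complexity and inconsistent stratifications]{Geodesic complexity and inconsistent stratifications: a short proof}
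\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Mescher and M.~Stegemeyer proved that a closed Riemannian manifold has geodesic complexity at least $N+1$ if the cut locus of one of its points has an inconsistent stratification of depth $N$. We give a short proof of this theorem, which applies to all complete manifolds. It uses invariance of domain on the first stratum and the deletion of one compact set for each further stratum.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many continuous rules are needed to select a path between any two points of a space? This question from robotics led M.~Farber to the notion of topological complexity in \cite{Farber}. If only shortest paths may be selected, the answer is the \emph{geodesic complexity} defined by D.~Recio-Mitter in \cite{RecioMitter}. For a complete Riemannian manifold $(M,g)$ it is denoted by $\GC(M)$. We count the rules themselves, so that a point has complexity one.

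Lower bounds for $\GC(M)$ can be read off from the way in which minimal geodesics fail to fit together along cut loci. A general bound of this kind is \cite[Corollary 3.14]{RecioMitter}, which concerns stratifications of $M\times M$ with finitely many minimal geodesics over each point. In \cite{MS}, S.~Mescher and M.~Stegemeyer found a version that involves only the cut locus $\Cut_p(M)$ of a single point and needs no such finiteness. Their hypothesis is the existence of an \emph{inconsistent stratification}, see Definition \ref{DefInconsistent}. Roughly, no minimal geodesic ending on a stratum may be a limit of minimal geodesics from every nearby piece of the preceding stratum. For closed manifolds, the following is their main result on this notion, \cite[Theorem 4.8]{MS}.

\begin{thm}[Theorem \ref{TheoremMain}]
Let $(M,g)$ be a complete Riemannian manifold and let $p\in M$. If $\Cut_p(M)$ has an inconsistent stratification of depth $N\in\NN$, then
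$$\GC(M)\geq \GC_p(M)\geq N+1.$$
\end{thm}

Here $\GC_p(M)$ counts the rules needed for paths that start at $p$.

The proof in \cite{MS} follows Recio-Mitter's in counting how many domains of continuity have a given point in their closures. It has three parts. The first is the continuity of the initial velocity of a minimal geodesic, obtained from local Lipschitz estimates \cite[Proposition 3.2]{MS}. The second is the start of an induction \cite[Proposition 3.7]{MS}, which rests on R.~Bishop's theorem that points with several minimal geodesics are dense in the cut locus \cite{Bishop}. The third is the induction step, carried out with a double sequence, two extractions of subsequences and a diagonal argument. Iterated sequences also underlie the related lower bounds of D.~Davis \cite{Davis} and of F.~Frick and P.~Rajbhandari \cite[Theorem 2.1]{FR}, who choose points successively so as to avoid the domains already used.

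We keep the idea, due to Recio-Mitter, of gaining one rule per stratum, but we prove a different inductive statement: \emph{an open set that meets the $k$-th stratum cannot be covered by $k$ domains of continuity.} Each of the three parts then takes a few lines.
\begin{itemize}
\item Since the starting point is fixed, the continuity of velocities reduces to the fact that a continuous injection of a compact space into a Hausdorff space is an embedding.
\item The case $k=1$ follows from invariance of domain. Bishop's theorem is not used.
\item In the induction step we trap one domain, locally, in a compact set that misses a piece of the preceding stratum. Deleting this compact set leaves an open set to which the induction hypothesis applies.
\end{itemize}
No sequences occur, and $M$ need not be compact. The case $k=1$ is close to Bishop's theorem, of which F.-E.~Wolter gave another proof in \cite{Wolter}. We recall arguments of Brouwer type from the literature on that theorem and do not claim that their use at this point is new. \medskip

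Section \ref{sec2} fixes the notation and states the two textbook results that we quote. In Section \ref{sec3} we pass from motion planners to lifts under the exponential map and rule out lifts near cut points. Section \ref{sec4} contains the definition of inconsistency and the induction. \medskip

\emph{In what follows, $(M,g)$ is a smooth, connected and complete Riemannian manifold without boundary, $\dd$ is its distance function and $p\in M$ is fixed.}

\section{Definitions and standard facts}
\label{sec2}

Let $GM$ be the space of minimal geodesics $[0,1]\to M$ with the compact-open topology. The following terminology agrees with \cite[Section 2]{MS}.

\begin{definition}
\begin{enumerate}[a)]
\item A \emph{geodesic motion planner} on $X\subset M\times M$ is a map $s:X\to GM$ such that $s(x,y)$ runs from $x$ to $y$ for all $(x,y)\in X$.
\item For $A\subset M\times M$, let $\GC_M(A)\in\NN\cup\{+\infty\}$ be the least number of pairwise disjoint locally compact subsets of $M\times M$ that cover $A$ and each carry a continuous geodesic motion planner. Put
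$$\GC(M):=\GC_M(M\times M),\qquad \GC_p(M):=\GC_M(\{p\}\times M).$$
\end{enumerate}
\end{definition}

The initial velocities of the minimal geodesics starting at $p$ form the closed set
$$K:=\{v\in T_pM \mid \dd(p,\exp_p(v))=|v|\},$$
and we write $\exp_K:=\exp_p|_K$. The \emph{tangent cut locus} and the \emph{cut locus} of $p$ are
$$\Cuttil_p(M):=\{v\in K\mid tv\notin K\ \ \forall t>1\},\qquad \Cut_p(M):=\exp_p\big(\Cuttil_p(M)\big).$$
The set $K\setminus\Cuttil_p(M)$ is the \emph{domain of injectivity} of $\exp_p$. We will use two standard facts.

\begin{enumerate}[(F1)]
\item The map $\exp_p$ sends the domain of injectivity into $M\setminus\Cut_p(M)$, see \cite[Theorem 10.34.(c)]{Lee}. Equivalently, if $v\in K$ and $\exp_p(v)\in\Cut_p(M)$, then $v\in\Cuttil_p(M)$.
\item \emph{Invariance of domain.} A continuous injection from an open subset of an $n$-manifold into $\mathbb{R}^n$ has open image. This is \cite[Theorem 2B.3]{Hatcher}, applied in charts.
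\end{enumerate}

\section{Non-existence of lifts near cut points}
\label{sec3}

We first move the problem from the space of paths to the tangent space at $p$.

\begin{definition}
A \emph{lift} of a subset $E\subset M$ is a continuous map $\sigma:E\to K$ with $\exp_p\circ\,\sigma=\id_E$.
\end{definition}

\begin{lemma}
\label{LemmaLift}
If $\{p\}\times E$ carries a continuous geodesic motion planner $s$, then $E$ has a lift.
\end{lemma}
\begin{proof}
The map $\Gamma:K\to GM$, $(\Gamma(v))(t)=\exp_p(tv)$, is continuous and injective, and its image consists of all minimal geodesics starting at $p$. Put $\sigma(y):=\Gamma^{-1}(s(p,y))$ for $y\in E$. Then $\exp_p(\sigma(y))=y$ and $|\sigma(y)|=\dd(p,y)$. Since $GM$ is Hausdorff, $\Gamma$ restricts to an embedding of the compact set $\{v\in K\mid |v|\leq R\}$ for each $R>0$. Hence $\sigma$ is continuous on $\{y\in E\mid \dd(p,y)<R\}$ for each $R$, and so on $E$.
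\end{proof}

\begin{lemma}
\label{LemmaBase}
An open set $W\subset M$ that meets $\Cut_p(M)$ has no lift.
\end{lemma}
\begin{proof}
A lift $\sigma:W\to K$ is a continuous injection, so $\sigma(W)$ is open in $T_pM$ by (F2). For each $x\in W$ there is thus some $t>1$ with $t\sigma(x)\in\sigma(W)\subset K$. This means that $\sigma(x)\notin\Cuttil_p(M)$, so $x\notin\Cut_p(M)$ by (F1).
\end{proof}

\section{The lower bound for geodesic complexity}
\label{sec4}

The hypothesis of the theorem is that of \cite[Definitions 4.4 and 4.6]{MS}.

\begin{definition}
\label{DefInconsistent}
\begin{enumerate}[a)]
\item A \emph{stratification of $\Cut_p(M)$ of depth $N$} is a partition $(S_1,\dots,S_N)$ of $\Cut_p(M)$ into non-empty locally closed sets with two properties: $\overline{S}_i=S_i\cup\dots\cup S_N$ for all $i$, and a connected component of a stratum that meets the closure of a connected component of another stratum is contained in that closure.
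\item The stratification is \emph{inconsistent} if every $x\in S_k$ with $2\leq k\leq N$ has an open neighborhood $U\subset M$ such that the connected components $Z_1,\dots,Z_m$ of $U\cap S_{k-1}$ all have $x$ in their closures and satisfy
\begin{equation}
\label{EqIncons}
\Cuttil_p(M)\cap\exp_p^{-1}(\{x\})\cap\bigcap_{j=1}^m\overline{\exp_K^{-1}(Z_j)}=\emptyset.
\end{equation}
\end{enumerate}
\end{definition}

That the strata are non-empty is implicit in \cite{MS}, since the depth could otherwise be raised at will.

\begin{theorem}
\label{TheoremMain}
If $\Cut_p(M)$ has an inconsistent stratification $(S_1,\dots,S_N)$, then
$$\GC(M)\geq\GC_p(M)\geq N+1.$$
\end{theorem}
\begin{proof}
The first inequality holds by definition. We prove the following by induction on $k\in\{1,\dots,N\}$.
\begin{equation}
\tag{$*_k$}
\text{\emph{No open set $W\subset M$ that meets $S_k$ is covered by $k$ sets that have lifts.}}
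\end{equation}
The sets of the cover are arbitrary and may be empty. By Lemma \ref{LemmaLift}, the statement $(*_N)$ for $W=M$ gives the second inequality. \medskip

Lifts restrict to subsets, so $(*_1)$ follows from Lemma \ref{LemmaBase}. Let $k\geq 2$ and suppose that $W$ is open, that $x\in W\cap S_k$ and that $W\subset E_1\cup\dots\cup E_k$, where each $E_i$ has a lift. Number the sets so that $x\in E_k$ and let $\sigma$ be a lift of $E_k$.

By (F1), the vector $\sigma(x)$ lies in $\Cuttil_p(M)\cap\exp_p^{-1}(\{x\})$. By \eqref{EqIncons}, one of the sets $Z=Z_j$ therefore satisfies
$$Z\subset S_{k-1},\qquad x\in\overline{Z},\qquad \sigma(x)\notin\overline{\exp_K^{-1}(Z)}.$$
Choose a compact neighborhood $B$ of $\sigma(x)$ in $K$ that misses $\exp_K^{-1}(Z)$. Since $\sigma$ is continuous, $x$ has an open neighborhood $V\subset W$ with $\sigma(V\cap E_k)\subset B$. The compact set $\exp_p(B)$ then contains $V\cap E_k$ and misses $Z$. Hence
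$$W':=V\setminus\exp_p(B)$$
is open, is covered by $E_1,\dots,E_{k-1}$ and contains $V\cap Z$. Since $x\in\overline{Z}$, the set $V\cap Z$ is non-empty, so $W'$ meets $S_{k-1}$. This contradicts $(*_{k-1})$.
\end{proof}

\begin{remark}
\begin{enumerate}[(1)]
\item The domains of the motion planners were not required to be disjoint or locally compact, and the stratification axioms played no role. The proof works for any non-empty sets $S_1,\dots,S_N\subset\Cut_p(M)$ with the following property: whenever $k\geq2$ and $v\in\exp_K^{-1}(S_k)$, there is a set $Z\subset S_{k-1}$ with $\exp_p(v)\in\overline{Z}$ and $v\notin\overline{\exp_K^{-1}(Z)}$.
\item Bishop's theorem can be recovered from Lemma \ref{LemmaBase}. Suppose that each point of an open set $W$ is joined to $p$ by exactly one minimal geodesic. Then $\exp_K:\exp_K^{-1}(W)\to W$ is a continuous bijection, which is proper because $K$ is closed and $|v|=\dd(p,\exp_p(v))$ on $K$. Its inverse is thus a lift of $W$, so $W$ contains no cut point of $p$.
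\end{enumerate}
\end{remark}

\end{document}
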